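\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\ok}{\overline{k}}
\newcommand{\Cn}{\mathbf{C}^{\otimes n}}
\newcommand{\Cm}{\mathbf{C}^{\otimes n_0}}
\newcommand{\hh}{\hat{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bal}{\boldsymbol{\alpha}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Linear relations and the field of definition]{Linear relations on tensor powers of the Carlitz module: the sharp dependence on the field degree}
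\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G09, 11G50, 11J93}
\keywords{Tensor powers of the Carlitz module, linear relations, canonical height, Lehmer problem}

\begin{document}

\begin{abstract}
We bound the generators of the module of $\Fq[t]$-linear relations among algebraic points on the $n$-th tensor power of the Carlitz module in terms of the heights of the points and the degree $d$ of their field of definition. For each fixed rank, the bound is optimal in the height and in $d$ simultaneously, up to an additive $O(\log\log d)$. The coefficient of $\log_q d$ is the largest power of the characteristic dividing $n$, whatever the number of points. The main ingredient is an analogue, for these $t$-modules, of the theorem of Amoroso and David on the higher dimensional Lehmer problem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and the main result}
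Let $\alpha_1,\dots,\alpha_\ell$ be non-zero elements of a number field of degree $d$. Masser \cite{Mas88} bounded the size of a basis of the lattice of their multiplicative relations. The field enters his bound through its number of roots of unity and through its least positive height, the latter to the power $\ell-1$. Thus the degree is paid for about once per point. On the other hand, Amoroso and David \cite{AD99} proved that the product of the heights of a fixed number of multiplicatively independent elements is $\gg d^{-1-\epsilon}$. This suggests that the degree should be paid for only once. We determine its true cost for the tensor powers of the Carlitz module.

Let $q$ be a power of a prime $p$, let $A:=\Fq[\theta]$ and $k:=\Fq(\theta)$, and fix an algebraic closure $\ok$. \emph{All logarithms are to the base $q$.} For $n\geq1$, the $t$-module $\Cn=(\mathbb{G}_a^n,[\cdot]_n)$ of Anderson and Thakur \cite{AT90} is given by
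\[
[t]_n:=\begin{pmatrix}\theta&1&&\\&\theta&\ddots&\\&&\ddots&1\\\tau&&&\theta\end{pmatrix}\in\Mat_n(k[\tau]),
\]
where $\tau$ is the $q$-th power map and $[t]_1=\theta+\tau$. We always write
\[
n=p^sn_0,\qquad p\nmid n_0.
\]
Let $L\subset\ok$ be an extension of $k$ of degree $d$, not necessarily separable. The relation module of $P_1,\dots,P_\ell\in\Cn(L)$ is
\[
G:=\{(a_1,\dots,a_\ell)\in\Fq[t]^\ell\mid[a_1]_nP_1+\cdots+[a_\ell]_nP_\ell=0\}.
\]
The degree $\deg_t$ of a vector is the largest degree of its entries. Chen and Harada \cite[Thm.~1.1]{CH} proved that $G$ has a basis whose members have degree at most $n(\dim_{\Fq}\mathcal{L}(D)+\ell)$, where $\mathcal{L}(D)$ is the Riemann--Roch space of an explicit divisor bounding the poles of the points. This quantity grows linearly with the height, and its estimate through $\deg D$ also grows linearly with $d$.

Our bound uses the canonical height $\hh$ recalled in Section~2.3. It vanishes exactly on torsion points, it is at most the absolute logarithmic Weil height plus a constant, and $\hh([a]_nP)=q^{(\deg a)/n}\hh(P)$. We also set
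\[
\ft_n(d):=\max_{[L':k]\leq d}\dim_{\Fq}\Cn(L')_\tor .
\]
This is an explicit arithmetic function (Lemma~\ref{Lem:Torsion}), and $\ft_n(d)\sim p^s\log d$. Finally, for an integer $r\geq0$ we put
\[
\Lambda:=q+r+\log d,\qquad\varrho:=\min\{r,(\log qd)^{1/4}\}.
\]
Throughout, $c,c_0,c_1,\dots$ are positive constants depending only on $q$ and $n$. The value of the unnumbered constant $c$ may change between occurrences.

\begin{thm}\label{Thm:Main}
Let $[L:k]=d$, and let $P_1,\dots,P_\ell\in\Cn(L)$ generate an $\Fq[t]$-module of rank $r$. Number them so that $\hh(P_1)\geq\cdots\geq\hh(P_\ell)$. Then $G$ has a basis $\mathbf{m}_1,\dots,\mathbf{m}_{\ell-r}$ with
\[
\sum_{i=1}^{\ell-r}\deg_t(\mathbf{m}_i)\leq n\sum_{j=1}^r\log\hh(P_j)+\ft_n(d)+c\,r\varrho^3\log\Lambda .
\]
\end{thm}

For fixed $r$ the last term is $O(\log\log d)$. So for points of height at most $h$, the sum of all the degrees is at most
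\[
nr\log h+(p^s+o(1))\log d\qquad(d\to\infty),
\]
uniformly in $\ell$ and $h$. Neither of the first two terms of Theorem~\ref{Thm:Main} can be lowered.

\begin{thm}\label{Thm:Optimal}
\begin{enumerate}
\item For each $r\geq1$ there is $C=C(q,n,r)$ with the following property. For all $d\geq1$ and $h\geq C$ there are $r+1$ points of height at most $h$, defined over a common field of degree at most $d$ and generating a module of rank $r$, all of whose non-zero relations have degree at least
\[
nr\log h+\ft_n(d)-C.
\]
\item As $d\to\infty$, the difference $\ft_n(d)-p^s\log d$ is $O(\log\log\log d)$ if $n_0=1$. It is positive and of exact order $\log d/\log\log d$ if $n_0>1$.
\end{enumerate}
\end{thm}

In particular, when $n$ is not a power of $p$, Theorem~\ref{Thm:Main} is sharp in its second-order term as well. We do not know whether the remaining $O(\log\log d)$ can be replaced by $O(1)$. For $n=r=1$ this would imply Lehmer's conjecture for the Carlitz module (Remark~\ref{Rem:Lehmer}). We make no claim that the dependence of the last term on $r$ is optimal.

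Let us compare with other work. Denis \cite[Appendix~2]{Den92a} carried Masser's method over to a class of $t$-modules containing $\Cn$. For fixed $r$, that method leads to a bound of the shape
\[
nr\log(h/\eta)+\dim_{\Fq}\Cn(L)_\tor+O(1),
\]
where $\eta$ is the least positive height on $\Cn(L)$. Since $\eta$ can be as small as $d^{-1/n_0}$, even the best conceivable estimates for these two invariants give the coefficient $(r+1)p^s$ for $\log d$, instead of $p^s$. The Riemann--Roch approach of \cite{CH} was developed for Drinfeld modules by Chen \cite{Che23}. Chen, Huang and Namoijam \cite{CHN26} recently turned it into an algorithm for arbitrary $t$-modules.

\subsection{Points of small height}
Theorem~\ref{Thm:Main} rests on the fact that a space of small points cannot be larger than the largest torsion module in the same degree. Let $K_L\subset L$ be the field generated over $k$ by the coordinates of the points of $\Cn(L)_\tor$. For an $\Fq$-subspace $V\subset\Cn(L)$, let $\overline V$ be its image modulo torsion.

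\begin{thm}\label{Thm:Subspace}
Let $[L:k]=d$ and $r\geq1$. Let $V\subset\Cn(L)$ be an $\Fq$-subspace generating a module of rank at most $r$. If $\hh(P)\leq\Lambda^{-c\varrho^3}$ for all $P\in V$, then
\[
\dim_{\Fq}\overline V\leq p^s\lfloor\log[L:K_L]\rfloor\qquad\text{and}\qquad\dim_{\Fq}V\leq\ft_n(d).
\]
\end{thm}

\begin{cor}\label{Cor:Lehmer}
Let $[L:k]=d$. If $Q_1,\dots,Q_r\in\Cn(L)$ are linearly independent over $\Fq[t]$, then
\[
\hh(Q_1)\cdots\hh(Q_r)\geq[L:K_L]^{-1/n_0}\,\Lambda^{-cr\varrho^3}.
\]
The exponent $1/n_0$ cannot be lowered, already for $r=1$.
\end{cor}

For one point on the Carlitz module, a bound of the strength of Dobrowolski's \cite{Dob79} goes back to Denis \cite{Den95a}. See Demangos \cite{Dem18} and Bosser and Galateau \cite{BG19} for inseparable points and other Drinfeld modules. We are not aware of an earlier bound with the optimal exponent for several points, or for general $n$. The exponent is $1/n_0$ rather than $1/n$ because $\Cn$ splits as an $\Fq[t^{p^s}]$-module. The same phenomenon affects the Manin--Mumford problem \cite{Dem16,Sae26}.

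Our strategy is modelled on that of Amoroso and Viada \cite{AV12} for $\mathbb{G}_m^r$: a Frobenius congruence and a comparison of Hilbert functions are used to cut down a variety through a small point, one dimension at a time. The passage to products of heights by means of division points comes from \cite{AD99}. Three further matters arise here. Ordinary monomials are too large at the infinite places, so we replace them by digit monomials in the manner of Carlitz. Inseparable points are handled by differentiating with respect to $\theta$ as well. Finally, $\mathbb{G}_a^{nr}$ has many algebraic subgroups that are not $t$-submodules, and we exclude them using the Galois action on torsion.

\subsection{Organization}
Section~2 collects what we need about $\Cn$, its canonical height, and Hilbert functions over imperfect fields. In Section~3 we prove the lower bound for products of heights when $p\nmid n$. In Section~4 we pass to general $n$ and prove the results stated above.

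\section{Preliminaries}

\subsection{Notation}
\begin{itemize}
\setlength{\leftskip}{1.2cm}
\item[$E$, ${[a]}$] $:=$ $\Cn$ and $[a]_n$.
\item[$|a|$] $:=$ $q^{\deg a}$, for $a\in\Fq(t)$.
\item[$\wp$] $:=$ a monic irreducible element of $\Fq[t]$, called a prime.
\item[$f^{(1)}$] $:=$ $\sum f_l^qt^l$, for $f=\sum f_lt^l\in\ok[t]$.
\item[$M_L$] $:=$ the set of places of $L$, with degrees taken over $\Fq$.
\item[$|f|_w$] $:=$ $q^{-\ord_w(f)\deg(w)/[L:k]}$, for $f\in L$ and $w\in M_L$.
\item[$\mu_w$] $:=$ $\log^+|\theta|_w$, where $\log^+:=\max\{0,\log\}$.
\end{itemize}
The product formula holds, $\sum_w\mu_w=1$, and $\sum_{w\mid\wp(\theta)}\log|\wp(\theta)|_w=-\deg\wp$. Closed subsets of affine space carry their reduced structure over the field under discussion. The degree of such a set is the degree of its projective closure as a scheme over that field.

\subsection{Tensor powers of the Carlitz module}
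Let $y_l$ be the first coordinate of $[t^l]$, viewed as a polynomial function on $E$. For $f=\sum f_lt^l\in\ok[t]$ put $\langle f\rangle:=\sum f_ly_l$. The matrix $[t]$ shows that $\langle(t-\theta)^i\rangle$ is the $(i+1)$-th coordinate for $i<n$, and that $\langle(t-\theta)^n\rangle=y_0^q$. Hence the functions $X_i:=y_i$, $0\leq i<n$, are coordinates on $E$, related to the standard ones by a matrix in $\GL_n(A)$. We use them from now on. Composing with $[t^l]$ gives
\begin{equation}\label{Eq:Recurrence}
y_{l+n}=y_l^q-\sum_{i=0}^{n-1}\beta_i(\theta)y_{l+i},\qquad\beta_i(\theta):=\binom ni(-\theta)^{n-i}.
\end{equation}
So a point of $E$ is a sequence $(y_l)_{l\geq0}$ satisfying \eqref{Eq:Recurrence}, and $[t]$ is the shift. For $a\in\Fq[t]$ we have
\begin{equation}\label{Eq:Motive}
\langle f\rangle\circ[a]=\langle af\rangle,\qquad\langle f\rangle^q=\langle(t-\theta)^nf^{(1)}\rangle .
\end{equation}
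The following facts are well known (cf.~\cite[\S1]{AT90}).

\begin{lem}\label{Lem:Basic}
\begin{enumerate}
\item The map $f\mapsto\langle f\rangle$ is a bijection from $\ok[t]$ onto the $\Fq$-linear polynomials on $E$.
\item Let $a$ be monic of degree divisible by $n$. On any power of $E$, the map $[a]$ extends to a finite endomorphism of projective space given by forms of degree $|a|^{1/n}$. For an irreducible closed subset $Z$, over $k$ or over $\ok$, we have
\begin{equation}\label{Eq:Degree}
\deg(Z\to[a]Z)\cdot\deg[a]Z=|a|^{(\dim Z)/n}\deg Z.
\end{equation}
\item For each prime $\wp$ we have $X_i\circ[\wp^n]\equiv X_i^{|\wp|}$ modulo $\wp(\theta)A[X]$.
\end{enumerate}
\end{lem}

\begin{proof}
Give $X_i$ the weight $q^{i/n}$. Induction using \eqref{Eq:Recurrence} shows that, for $0\leq i<n$,
\begin{equation}\label{Eq:Triangular}
y_{nj+i}\in X_i^{q^j}+\sum_{nj'+i'<nj+i}A\,X_{i'}^{q^{j'}},
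\end{equation}
and the monomials in the sum have smaller weight than $X_i^{q^j}$. This gives (1). It also shows that the top-degree parts of the coordinates of $[a]$ form a unitriangular system in the $X_i^{q^j}$, where $nj=\deg a$. They have no common non-trivial zero, and \eqref{Eq:Degree} is the projection formula. For (3), let $j=\deg\wp$. By \eqref{Eq:Motive} we have $X_i^{q^j}=\langle t^i\prod_{l<j}(t-\theta^{q^l})^n\rangle$, and the product is congruent to $\wp(t)^n$ modulo $\wp(\theta)$.
\end{proof}

For $a\neq0$ the map $[a]$ on $E$ is finite \'etale of degree $|a|$. Its kernel $E[a]$ is free of rank one over $\Fq[t]/(a)$, and $\Aut(\ok/k)$ acts on it through $\chi_a^n$, where $\chi_a$ is the Carlitz cyclotomic character \cite[\S1]{AT90}. The character $\chi_a$ maps onto $(\Fq[t]/(a))^\times$ \cite{Hay74}. In particular, the field $k(\Cm[b])$ has degree
\[
\psi(b):=|b|\prod_{\wp\mid b}\frac{1-|\wp|^{-1}}{\gcd(n_0,|\wp|-1)}
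\]
over $k$. This number tends to infinity with $\deg b$.

\begin{lem}\label{Lem:Torsion}
We have $\ft_n(d)=p^s\max\{\deg b\mid\psi(b)\leq d\}$. If $[L:k]=d$, then $K_L$ is also the field generated by $\Cm(L)_\tor$, and
\begin{equation}\label{Eq:Torsion}
\dim_{\Fq}E(L)_\tor+p^s\lfloor\log[L:K_L]\rfloor\leq\ft_n(d).
\end{equation}
\end{lem}

\begin{proof}
Given $a\neq0$, let $b$ be the least monic polynomial with $a\mid b^{p^s}$. As $u^n-1=(u^{n_0}-1)^{p^s}$, we have $u^n\equiv1\bmod a$ if and only if $u^{n_0}\equiv1\bmod b$. Hence $k(E[a])=k(\Cm[b])$.

Every finite submodule of $E(\ok)$ is of the form $E[a]$, and likewise for $\Cm$. It follows that if $\Cm(L)_\tor=\Cm[b]$, then $E(L)_\tor=E[b^{p^s}]$, and that these two modules generate the same field. This proves the first two assertions. For the last one, put $j=\lfloor\log[L:K_L]\rfloor$ and note that $\psi(bt^j)\leq q^j\psi(b)\leq d$.
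\end{proof}

\subsection{Canonical heights}
Canonical heights on $t$-modules were introduced by Denis \cite{Den92b}, who refined the construction for $\Cn$ in \cite{Den95b}. We use the following version. For $x\in E(L)$ and $w\in M_L$, put
\[
\lambda_w(x):=\limsup_{l\to\infty}q^{-l/n}\log^+|y_l(x)|_w,\qquad\hh(x):=\sum_{w\in M_L}\lambda_w(x).
\]
The value $\hh(x)$ does not depend on $L$. For a finite set or a tuple $S$ of points we put $\lambda_w(S):=\max_{x\in S}\lambda_w(x)$ and $\hh(S):=\sum_w\lambda_w(S)$. Thus $\hh(S)\leq\sum_{x\in S}\hh(x)$.

\begin{lem}\label{Lem:Height}
Let $x,x'\in E(L)$, $a\in\Fq[t]$ and $l\geq0$. Then
\begin{enumerate}
\item $\bigl|\lambda_w(x)-\max_{i<n}q^{-i/n}\log^+|y_i(x)|_w\bigr|\leq c_0\mu_w$;
\item $\lambda_w(x+x')\leq\max\{\lambda_w(x),\lambda_w(x')\}$ and $\lambda_w([a]x)=|a|^{1/n}\lambda_w(x)$;
\item $\log^+|y_l(x)|_w\leq q^{l/n}\lambda_w(x)+c_0\mu_w$.
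\end{enumerate}
Subsets of $E(L)$ of bounded height are finite, and $\hh(x)=0$ if and only if $x$ is torsion.
\end{lem}

\begin{proof}
Put $v_l=\log^+|y_l(x)|_w$ and $u_j=\max_{j\leq l<j+n}q^{-l/n}v_l$. By \eqref{Eq:Recurrence},
\[
v_{j+n}\leq\max\bigl\{qv_j,\ n\mu_w+\max_{0\leq i<n}v_{j+i}\bigr\},\qquad qv_j\leq n\mu_w+\max_{0\leq i\leq n}v_{j+i}.
\]
If the last maximum is attained at $i=0$, then $v_j\leq n\mu_w$. In all cases we obtain $|u_{j+1}-u_j|\leq nq^{-j/n}\mu_w$. Summing over $j$ gives (1).

The inequality in (2) is clear, and so is the equality when $a$ is a monomial. If $\lambda_w(x)\neq0$, distinct monomials of $a$ give distinct values, so the equality holds in general. Part (3) follows by applying (1) to $[t^l]x$. The last assertions follow from (1), (2) and the Northcott property of $L$.
\end{proof}

For $\bal=(\alpha_0,\dots,\alpha_{n-1})\in\mathbb{Z}_{\geq0}^n$, write $\alpha_i=\sum_j\alpha_{ij}q^j$ in base $q$ and define the \emph{digit monomial}
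\[
Y_{\bal}:=\prod_{i,j}y_{nj+i}^{\alpha_{ij}}.
\]
On a power of $E$ of dimension $g$, we define $Y_{\bal}$ for $\bal\in\mathbb{Z}_{\geq0}^g$ by taking the product over the factors. By \eqref{Eq:Triangular}, $Y_{\bal}$ has total degree $|\bal|$ and equals $X^{\bal}$ plus terms of smaller weight. Hence the $Y_{\bal}$ with $|\bal|\leq\nu$ form a basis of the space $k[X]_{\leq\nu}$ of polynomials of degree at most $\nu$.

We regard $F\in A[X]$ as a polynomial over $\Fq$ in the $g+1$ variables $(\theta,X)$, although $\deg F$ always refers to $X$ alone. Its hyperderivatives are defined by
\[
F((\theta,X)+U)=\sum_{\bi}(\partial^{\bi}F)(\theta,X)U^{\bi},\qquad U=(U_0,\dots,U_g).
\]

\begin{lem}\label{Lem:Digit}
Let $x$ be an $L$-valued point of a power of $E$ of dimension $g$. If $\nu\geq q$ and $|\bal|\leq\nu$, then for all $\bi$ and $w$,
\[
\log|(\partial^{\bi}Y_{\bal})(\theta,x)|_w\leq q\nu\lambda_w(x)+c_1(g+|\bi|)(\log\nu)\mu_w .
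\]
\end{lem}

\begin{proof}
Put $J=n(1+\lfloor\log\nu\rfloor)$ and $c'=n+c_0$. Let $\|\cdot\|$ be the Gauss norm on $L[U]$ which extends $|\cdot|_w$ and has $\log\|U_i\|=-c'J\mu_w$ for all $i$. On any one factor $E$, let $\Delta_l=y_l((\theta,x)+U)-y_l(\theta,x)$. We claim that
\[
\log\|\Delta_l\|\leq q^{l/n}\lambda_w(x)-c'(J-l)\mu_w\qquad(0\leq l\leq J).
\]
This is clear for $l<n$. By \eqref{Eq:Recurrence},
\[
\Delta_{l+n}=\Delta_l^q-\sum_{i<n}\beta_i(\theta+U_0)\Delta_{l+i}-\sum_{i<n}\bigl(\beta_i(\theta+U_0)-\beta_i(\theta)\bigr)y_{l+i}(x).
\]
Here $\log\|\beta_i(\theta+U_0)\|\leq n\mu_w$ and $\log\|\beta_i(\theta+U_0)-\beta_i(\theta)\|\leq(n-c'J)\mu_w$. By induction and Lemma~\ref{Lem:Height}(3), every term satisfies the bound claimed for $\Delta_{l+n}$.

It follows that $\log\|y_l((\theta,x)+U)\|\leq q^{l/n}\lambda_w(x)+c_0\mu_w$ for $l\leq J$. Now $Y_{\bal}$ is a product of at most $2qg\log\nu$ such functions $y_l$, and their weights $q^{l/n}$ add up to at most $q\nu$. This bounds $\|Y_{\bal}((\theta,x)+U)\|$. Passing to the coefficient of $U^{\bi}$ adds at most $|\bi|c'J\mu_w$ to the logarithm.
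\end{proof}

The next estimate will serve as our Siegel lemma.

\begin{lem}\label{Lem:Count}
Let $W\subset L$ be a $k$-subspace. Let $b_w\geq0$ be real numbers, almost all zero, with sum $b$. Then the $\Fq$-space of all $f\in W$ with $\log|f|_w\leq b_w$ for every $w$ has dimension at most $(b+1)\dim_kW$.
\end{lem}

\begin{proof}
Let $W_j$ be the space defined in the same way by the numbers $b_w-j\mu_w$. By the product formula, $W_j=0$ for $j>b$. Suppose that some $f_i\in W_j$ satisfy a non-trivial relation $\sum a_if_i=0$ over $k$. Scale it so that $\max_i\deg_\theta a_i=0$, and let $\bar a_i\in\Fq$ be the value of $a_i$ at infinity. Then $\sum\bar a_if_i=\sum(\bar a_i-a_i)f_i$ lies in $W_{j+1}$: use the first expression at the finite places and the second at the infinite places. Hence $\dim_{\Fq}W_j/W_{j+1}\leq\dim_kW$.
\end{proof}

\subsection{Hilbert functions}
For a closed subset $Z\subset\mathbb{A}^g_k$ with ideal $I(Z)$, let $H(Z;\nu)$ be the dimension of the image of $k[X]_{\leq\nu}$ in $k[X]/I(Z)$. The following two lemmas are forms of results of Chardin \cite{Cha89} and of Chardin and Philippon \cite{CP99}. We give proofs because our varieties need not be geometrically reduced.

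\begin{lem}\label{Lem:Upper}
If $Z$ is irreducible of dimension $e$, then $H(Z;\nu)\leq\binom{\nu+e}{e}\deg Z$.
\end{lem}

\begin{proof}
We prove the same bound for $h^0(Z,\cO(\nu))$, where $Z\subset\mathbb{P}^g$ is an integral closed subscheme over any field. For $e=0$ there is equality. For $e>0$, adjoin indeterminates $v_0,\dots,v_g$ to the field and cut $Z$ by $\sum v_iX_i=0$. The section $Z_1$ is integral, being the generic fibre over $\mathbb{A}^{g+1}$ of the incidence scheme, which is a vector bundle over $Z$. It has dimension $e-1$ and degree $\deg Z$. We have $h^0(Z,\cO(-1))=0$ and
\[
h^0(Z,\cO(j))-h^0(Z,\cO(j-1))\leq h^0(Z_1,\cO(j)).
\]
Sum over $0\leq j\leq\nu$ and use induction on $e$.
\end{proof}

\begin{lem}\label{Lem:Isolated}
Let $\cK$ be an infinite field. Let $\mathfrak m$ be a maximal ideal of $\cK[X_1,\dots,X_g]$ which is an isolated point of the zero set of a family of polynomials of degree at most $\delta$. Then the polynomials of degree less than $g\delta$ map onto $\cK[X]/\mathfrak m$, and $\mathfrak m$ is generated in degree at most $g\delta$.
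\end{lem}

\begin{proof}
We use the B\'ezoutian, as in \cite{SS75}. For $g$ general linear combinations $f_1,\dots,f_g$ of the given polynomials, $\cO:=\cK[X]_{\mathfrak m}/(f_1,\dots,f_g)$ is finite dimensional. Write
\[
f_i(X)-f_i(X')=\sum_jb_{ij}(X,X')(X_j-X_j'),\qquad\deg b_{ij}<\delta,
\]
and let $\Delta=\det(b_{ij})$. By Cramer's rule, each $X_j-X_j'$ annihilates $\Delta$ in $\cO\otimes_{\cK}\cO$. So the map $\varphi\mapsto(1\otimes\varphi)\Delta$ from the dual space $\cO^*$ to $\cO$ is $\cO$-linear.

We check that it is injective after extending scalars to $\overline{\cK}$. The simple submodules of $\cO^*$ are then spanned by the evaluations at the points $z$ above $\mathfrak m$, and such an evaluation is sent to $\Delta(X,z)$. We have $f_i=\sum_jb_{ij}(X,z)(X_j-z_j)$. By a lemma of Tate \cite[\S2]{dSRS97}, the determinant of such a system of coefficients is non-zero in the finite complete intersection $\overline{\cK}[[X-z]]/(f_1,\dots,f_g)$. Hence the map is injective, and therefore bijective.

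As $\deg\Delta<g\delta$, the first assertion follows. By that assertion, the elements of $\mathfrak m$ of degree at most $g\delta$ suffice to reduce every polynomial to one of degree less than $g\delta$. So they generate $\mathfrak m$.
\end{proof}

\section{Small points on tensor powers of the Carlitz module}

Throughout this section we assume that $p\nmid n$. We fix $r\geq1$, put $g:=n(r+1)$, and identify $E^{r+1}$ with $\mathbb{A}^g_k$. We call a point
\[
x=(\xi,Q_1,\dots,Q_r)\in E^{r+1}(\ok)
\]
\emph{admissible} if $\xi$ is torsion and $Q_1,\dots,Q_r$ are linearly independent over $\Fq[t]$. Carrying the coordinate $\xi$ along is what will replace $[L:k]$ by $[L:K_L]$ in our bounds.

\subsection{Multiples of a subvariety}
We first show that the multiples of a variety through an admissible point are distinct. The use of degrees and stabilizers follows Hindry \cite{Hin88}.

\begin{lem}\label{Lem:Distinct}
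Let $Z\subset\mathbb{A}^g_k$ be an irreducible closed subset of dimension less than $nr$ which contains an admissible point. If $\wp\neq\wp'$, then $[\wp^n]Z\neq[\wp'^n]Z$.
\end{lem}

\begin{proof}
Suppose that equality holds. Then it also holds for the closure of the projection of $Z$ to the last $r$ factors. Let $\cV\subsetneq E^r$ be an irreducible component over $\ok$ of this closure which contains $Q=(Q_1,\dots,Q_r)$, and let $e=\dim\cV$. We have $[\wp^n]\cV=[\wp'^n]\sigma\cV$ for some $\sigma\in\Aut(\ok/k)$. Hence $[\wp^{nj}]\cV=[\wp'^{nj}]\sigma^j\cV$ for all $j$. So for infinitely many $j\geq1$,
\begin{equation}\label{Eq:ab}
[a]\cV=[b]\cV,\qquad a=\wp^{nj},\quad b=\wp'^{nj}.
\end{equation}
Let $S$ be the Zariski closure of the group of $\wp$-power torsion points $\zeta$ with $\zeta+\cV=\cV$.

\emph{Step 1: $\cV=Q+S$.} Choose $u,u'\in\Fq[t]$ with $ua+u'b=1$. Given $v\in\cV$, choose $v'\in\cV$ with $[b]v=[a]v'$. Then $z=[u]v+[u']v'$ satisfies $[a]z=v$ and $[b]z=v'$. So some irreducible component $\cW$ of $[a]^{-1}\cV\cap[b]^{-1}\cV$ has $[a]\cW=\cV$. By dimension, also $[b]\cW=\cV$.

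The map $[a]$ is a Galois \'etale cover with group $E[a]^r$. Thus the degree of $[a]\colon\cW\to\cV$ is the order of the stabilizer $\Sigma$ of $\cW$ in $E[a]^r$, and \eqref{Eq:Degree} gives $\#\Sigma\geq|\wp|^{je}/\deg\cV$. The map $[b]$ embeds $\Sigma$ in $S\cap E[a]^r$. By B\'ezout's theorem, the latter set has at most $|\wp|^{j\dim S}\deg S$ elements. Letting $j\to\infty$, we get $\dim S\geq e$. Since $Q+S\subset\cV$, equality holds. In particular, $S$ is irreducible and $S\neq E^r$.

\emph{Step 2: $S$ is an $\Fq[t]$-submodule.} The group $S$ is stable under an open subgroup of $\Aut(\ok/k)$. The image of this subgroup under the $\wp$-adic cyclotomic character contains all units congruent to $1$ modulo $\wp^m$, for some $m\geq1$. These units form a pro-$p$ group, on which the $n$-th power map is bijective because $p\nmid n$. Hence the $\wp$-power torsion of $S$ is stable under $[1+\wp^mu]$, and so under $[\wp^mu]$, for every $u\in\Fq[t]$. By density, $[\wp^mu]S\subset S$. Since $S$ is irreducible, $[\wp^m]S=S$. Therefore $[u]S\subset S$.

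\emph{Step 3.} Some non-zero additive polynomial vanishes on the proper subgroup $S$, by Artin's theorem \cite[Ch.~VI, \S12]{Lan02}. Decomposing it under the scalar action of $\Fq^\times$ and extracting a root, we may assume that it is $\Fq$-linear. By Lemma~\ref{Lem:Basic}(1),
\[
\mathcal N:=\Bigl\{(f_1,\dots,f_r)\in\ok[t]^r\Bigm|\sum_i\langle f_i\rangle(z_i)=0\text{ for all }z\in S\Bigr\}\neq0.
\]
By Step~2 and \eqref{Eq:Motive}, $\mathcal N$ is a $\ok[t]$-module whose span over $\ok(t)$ is stable under twisting. The reduced echelon basis of this span is then fixed by twisting, so it has entries in $\Fq(t)$. Thus $f\cdot(u_1,\dots,u_r)\in\mathcal N$ for some non-zero $f\in\ok[t]$ and some $u_i\in\Fq[t]$, not all zero.

Put $\pi(z)=\sum_i[u_i]z_i$. Then $\langle f'\rangle$ vanishes on $\pi(S)$ for all $f'\in f\,\ok[t]$, and this ideal has finite codimension. So each coordinate $X_i$ satisfies a non-zero $\Fq$-linear equation on $\pi(S)$. Hence $\pi(S)$ is finite, and being irreducible it is $\{0\}$. Now $\pi(\cV)=\{\pi(Q)\}$, and \eqref{Eq:ab} gives $[a-b]\pi(Q)=0$. This contradicts the independence of the $Q_i$.
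\end{proof}

\begin{prop}\label{Prop:Growth}
Let $Z$ be as in Lemma~\ref{Lem:Distinct}, and let $\delta,N,R$ be positive integers with $2^N\geq\delta^g$. Suppose that $Z$ is an irreducible component of the zero set of a family of polynomials $f_i\in k[X]_{\leq\delta}$. Let $\mathcal P$ be a set of $N$ primes with $|\wp|\leq R$. Then for $\nu=2Ng^2R^g\delta$ we have
\[
H\Bigl(\bigcup_{\wp\in\mathcal P}[\wp^n]Z;\nu\Bigr)\geq2^{-g}N\,H(Z;\nu).
\]
\end{prop}

\begin{proof}
Put $e=\dim Z$ and $Z_\wp=[\wp^n]Z$.

\emph{Step 1: the sum of the degrees.} Let $F=k(Z)$, and let $F_a\subset F$ be the function field of $[a]Z$. If $a$ and $b$ are coprime, then $F=F_aF_b$ and $F_{ab}\subset F_a\cap F_b$. So $[F:F_a]\leq[F_b:F_{ab}]$, that is,
\[
[F:F_{ab}]\geq[F:F_a][F:F_b].
\]
Take $a=\prod_{\wp\in\mathcal P}\wp^n$. From \eqref{Eq:Degree} and the B\'ezout bound $\deg Z\leq\delta^g$ we obtain
\[
\prod_{\wp\in\mathcal P}\frac{\deg Z_\wp}{\deg Z}\geq\frac{\deg[a]Z}{\deg Z}\geq2^{-N}.
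\]
The inequality of the means gives $\sum_\wp\deg Z_\wp\geq\frac12N\deg Z$.

\emph{Step 2: generic fibres.} Choose linear forms $z_1,\dots,z_e$ over $k$ with no common zero on the part at infinity of any $Z_\wp$. They define finite maps $Z_\wp\to\mathbb{A}^e$ of degree $\deg Z_\wp$. Let $\cK=k(u_1,\dots,u_e)$ be a rational function field.

View $k(Z_\wp)$ as an extension of $\cK$ through $u_j\mapsto z_j$, and let $\mathfrak n_\wp$ be the kernel of $\cK[X]\to k(Z_\wp)$. Similarly, view $k(Z)$ as an extension of $\cK$ through $u_j\mapsto z_j\circ[\wp^n]$, and let $\mathfrak m_\wp$ be the kernel of $\cK[X]\to k(Z)$. These are closed points of $\mathbb{A}^g_{\cK}$, and $[\wp^n]$ maps $\mathfrak m_\wp$ to $\mathfrak n_\wp$. Since $\mathfrak n_\wp\cap k[X]=I(Z_\wp)$, the $\mathfrak n_\wp$ are distinct by Lemma~\ref{Lem:Distinct}.

The ring $\cK[X]/(f_i,\ z_j\circ[\wp^n]-u_j)_{i,j}$ is a localization of $k[X]/(f_i)_i$, in which $\mathfrak m_\wp$ corresponds to the minimal prime $I(Z)$. So $\mathfrak m_\wp$ is an isolated zero of polynomials of degree at most $\delta|\wp|$. By Lemma~\ref{Lem:Isolated}, it is generated in degree at most $g\delta|\wp|$.

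For $f\in\mathfrak m_\wp$ of degree at most $g\delta|\wp|$, let $\mathrm Nf\in\cK[X]$ be its norm under $[\wp^n]$. Thus
\[
(\mathrm Nf)\circ[\wp^n]=\prod_{\zeta\in E[\wp^n]^{r+1}}f(X+\zeta),
\]
and $\deg\mathrm Nf=|\wp|^{g-1}\deg f\leq gR^g\delta$ by Lemma~\ref{Lem:Basic}(2). These norms vanish at $\mathfrak n_\wp$. They have no other common zero, because a general $f$ is non-zero on the finite fibre over any other given point. We apply Lemma~\ref{Lem:Isolated} again. With $\delta'=g^2R^g\delta$, it shows that $\mathfrak n_\wp$ is generated in degree at most $\delta'$, and that $\cK[X]_{\leq\delta'}$ maps onto $k(Z_\wp)$.

\emph{Step 3: interpolation.} For each $\wp'\neq\wp$, choose an element of $\mathfrak n_{\wp'}\setminus\mathfrak n_\wp$ of degree at most $\delta'$. Multiplying by the product of these elements, we see that $\cK[X]_{\leq N\delta'}$ maps onto $\prod_\wp k(Z_\wp)$. So there are $\sum_\wp\deg Z_\wp$ monomials of degree at most $N\delta'=\nu/2$ whose images are linearly independent over $\cK$. Their products with the monomials in $z_1,\dots,z_e$ of degree at most $\nu/2$ are linearly independent over $k$ on $\bigcup Z_\wp$. By Step~1 and Lemma~\ref{Lem:Upper},
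\[
H\Bigl(\bigcup_\wp Z_\wp;\nu\Bigr)\geq\binom{\nu/2+e}{e}\frac{N\deg Z}{2}\geq2^{-e-1}N\,H(Z;\nu).
\]
Since $e<g$, the proposition follows.
\end{proof}

\subsection{The auxiliary polynomial}
Put $c_2:=c_1+2$.

\begin{prop}\label{Prop:Auxiliary}
Let $Z\subset\mathbb{A}^g_k$ be a closed subset and $x\in Z(\ok)$. Let $\nu\geq q$, $R\geq1$ and $T$ be integers with
\[
T\geq c_2g\log\nu,\qquad q\nu R\,\hh(x)\leq1.
\]
Then any set of more than $T^{g+3}H(Z;\nu)$ digit monomials of degree at most $\nu$ has a non-trivial $\Fq$-linear combination $F$ such that $F([\wp^n]x)=0$ for every prime $\wp$ with $|\wp|\leq R$.
\end{prop}

\begin{proof}
Let $L=k(x)$ and $W=\{f(x)\mid f\in k[X]_{\leq\nu}\}$, so that $\dim_kW\leq H(Z;\nu)$. Fix $\bi$ with $|\bi|<T$. As $F$ runs over the $\Fq$-linear combinations of our digit monomials, $(\partial^{\bi}F)(\theta,x)$ lies in $W$ and satisfies the bounds of Lemma~\ref{Lem:Digit}. By Lemma~\ref{Lem:Count}, it lies in an $\Fq$-space of dimension at most
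\[
\bigl(2+c_1(g+T)\log\nu\bigr)H(Z;\nu)\leq(T+T^2/2)H(Z;\nu)\leq T^2H(Z;\nu),
\]
where we used $g\geq2$. There are at most $T^{g+1}$ indices $\bi$. So some non-trivial combination $F$ satisfies
\[
(\partial^{\bi}F)(\theta,x)=0\qquad(|\bi|<T).
\]

Let $|\wp|\leq R$ and $x'=[\wp^n]x$. Since $F$ has coefficients in $\Fq$, it also vanishes to order $T$ at the point $(\theta^{|\wp|},x^{|\wp|})$, where the power is taken coordinatewise. By Lemma~\ref{Lem:Basic}(3),
\[
(\theta,x')=(\theta^{|\wp|},x^{|\wp|})+\wp(\theta)\cdot(b,\Psi(x)),
\]
where $b\in A$ and $\Psi\in A[X]^g$ has degree at most $|\wp|$. Let $w\mid\wp(\theta)$. The coordinates of $x$ have $\log^+|\cdot|_w\leq q\lambda_w(x)$. In the Taylor expansion of $F(\theta,x')$ at $(\theta^{|\wp|},x^{|\wp|})$, each non-zero term is $\wp(\theta)^T$ times the value at $x$ of a polynomial over $A$ of degree at most $\nu|\wp|$. Hence
\[
\log|F(x')|_w\leq T\log|\wp(\theta)|_w+q\nu|\wp|\lambda_w(x).
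\]
At all other places, Lemma~\ref{Lem:Digit} applied to $x'$ gives
\[
\log|F(x')|_w\leq q\nu|\wp|\lambda_w(x)+c_1g(\log\nu)\mu_w .
\]
The sum of the right-hand sides over all places is at most $1+c_1g\log\nu-T<0$. The product formula forces $F(x')=0$.
\end{proof}

\subsection{Lower bounds for heights}

\begin{thm}\label{Thm:Obstruction}
Let $x$ be admissible and let $\delta\geq q$ be an integer. Suppose that the zero set of $\{f\in k[X]_{\leq\delta}\mid f(x)=0\}$ has dimension less than $nr$ at $x$. Then
\[
\hh(x)\geq\delta^{-1}(g\log\delta)^{-c_3g^3}.
\]
\end{thm}

\begin{proof}
Let $B\geq q$, and put
\[
T=\lceil Bg^5\log\delta\rceil,\quad N=(2T)^{g+3},\quad R=qN^2,\quad\Omega=2Ng^2R^{g+1},\quad\delta_i=\Omega^i\delta .
\]
Then $\Omega\leq T^{19g^2}$ and $\log T\leq(6+\log2B)g\log\delta$. So we can fix $B$, depending only on $q$ and $n$, such that
\[
c_2g\log\delta_g\leq c_2g\log\delta+19c_2g^4\log T\leq T.
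\]
In particular $\delta_g^g\leq q^T\leq2^N$. For $j=\lfloor\log R\rfloor$ there are at least $q^j/j\geq q^{j/2}\geq N$ primes of degree at most $j$. Let $\mathcal P$ consist of $N$ of them.

We show that $q\delta_g\hh(x)>1$, which implies the theorem. Assume the contrary. Let $\mathcal Z_i$ be the zero set of $\{f\in k[X]_{\leq\delta_i}\mid f(x)=0\}$, and let $e_i\geq0$ be its dimension at $x$. The sets $\mathcal Z_i$ decrease, and $e_0<nr<g$.

Let $i<g$, let $Z$ be any irreducible component of $\mathcal Z_i$ through $x$, and put $\nu=\delta_{i+1}/R$. By Proposition~\ref{Prop:Growth}, there are more than $T^{g+3}H(Z;\nu)$ digit monomials of degree at most $\nu$ which are linearly independent over $k$ on $\bigcup_{\wp\in\mathcal P}[\wp^n]Z$. Let $F$ be the combination of them given by Proposition~\ref{Prop:Auxiliary}. For some $\wp\in\mathcal P$, the polynomial $F\circ[\wp^n]$ does not vanish identically on $Z$. It vanishes at $x$ and has degree at most $\delta_{i+1}$. So $Z\not\subset\mathcal Z_{i+1}$.

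As $Z$ was arbitrary, $e_{i+1}<e_i$ for every $i<g$. This is impossible.
\end{proof}

\begin{thm}\label{Thm:Product}
Let $p\nmid n$ and $[L:k]=d$. If $Q_1,\dots,Q_r\in E(L)$ are linearly independent over $\Fq[t]$, then
\[
\hh(Q_1)\cdots\hh(Q_r)\geq[L:K_L]^{-1/n}\Lambda^{-cr^4}.
\]
\end{thm}

\begin{proof}
We begin with an observation. Let $x=(\xi,Q_1',\dots,Q_r')$ be admissible with $\xi\in E(L)$, and let $D'=[k(x):k(\xi)]$. Then Theorem~\ref{Thm:Obstruction} applies to every integer
\begin{equation}\label{Eq:delta}
\delta\geq qd+nrD'^{1/(nr)}.
\end{equation}
Indeed, counting monomials gives a non-zero polynomial over $k(\xi)$ in $nr$ variables, of degree at most $nrD'^{1/(nr)}$, which vanishes at $(Q_1',\dots,Q_r')$. Write its coefficients as polynomials over $k$ of degree less than $d$ in the coordinates of $\xi$. The resulting element of $k[X]$, together with the minimal polynomials of these coordinates, defines a set of dimension less than $nr$ at $x$.

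The case $r=1$, $\xi=0$ of this observation shows that every non-torsion point of $E(L)$ has height at least $(qd)^{-c}$.

Now let $\xi$ generate $E(L)_\tor$, so that $k(\xi)=K_L$. Put
\[
\Pi:=\Bigl([L:K_L]\prod_j\hh(Q_j)^n\Bigr)^{1/(nr)}.
\]
We must show that $\Pi\geq\Lambda^{-cr^3}$, and we may assume that $\Pi\leq1$. Let $\eta=q^{-B\Lambda^5}$, where $B$ is sufficiently large in terms of $q$ and $n$. Then $\eta\leq\hh(Q_j)$ for all $j$. Put $N_j=\lceil n\log(\hh(Q_j)/\eta)\rceil$, and choose $Q_j'$ with $[t^{N_j}]Q_j'=Q_j$. The point $x=(\xi,Q_1',\dots,Q_r')$ is admissible, and
\[
\hh(x)\leq r\eta,\qquad D'\leq[L:K_L]\,q^{\sum N_j}\leq(q\Pi/\eta)^{nr}.
\]
So \eqref{Eq:delta} holds for some integer $\delta\leq2qd+nrq\Pi/\eta$, and $\log\delta\leq2B\Lambda^5$. Theorem~\ref{Thm:Obstruction} yields
\[
2qdr\eta+nqr^2\Pi\geq\gamma:=(2gB\Lambda^5)^{-c_3g^3}.
\]
We have $\log(1/\gamma)\leq c\Lambda^3(\Lambda+\log B)$, with $c$ independent of $B$. Hence $2qdr\eta\leq\gamma/2$ for large $B$. It follows that $\Pi\geq\gamma/(2nqr^2)\geq\Lambda^{-cr^3}$.
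\end{proof}

\section{Linear equations on tensor powers of the Carlitz module}

\subsection{The main results}
From now on $n$ is arbitrary. We need the existence of reduced bases, which goes back to Mahler \cite{Mah41}.

\begin{lem}\label{Lem:Reduced}
Let $\Gamma$ be a free $\Fq[t]$-module of finite rank. Let $\|\cdot\|\colon\Gamma\to\mathbb{R}_{\geq0}$ satisfy the ultrametric inequality and $\|ax\|=|a|\,\|x\|$, and suppose that its balls are finite. Then $\Gamma$ has a basis $(x_i)$ with $\|\sum a_ix_i\|=\max_i|a_i|\,\|x_i\|$ for all $a_i\in\Fq[t]$.
\end{lem}

\begin{proof}
Since balls are finite, non-zero vectors have positive norm and some basis minimizes $\prod\|x_i\|$. Suppose that the equality fails for some $(a_i)$. Keep only the indices attaining the maximum, and only the leading terms of the corresponding $a_i$. Then divide by the least power of $t$ that occurs. The resulting vector can replace one of the $x_i$ in the basis and is shorter than it. This is a contradiction.
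\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Subspace}]
The second inequality follows from the first by \eqref{Eq:Torsion}. The space $V$ is finite. For each $w$, at least half of its points satisfy $\lambda_w(x)=\lambda_w(V)$, because the others lie in a proper subspace. Hence $\hh(V)\leq2\max_{x\in V}\hh(x)$. So it suffices to prove the first inequality when $\hh(V)\leq\Lambda^{-c\varrho^3}$.

\emph{Step 1: an estimate for $p\nmid n$.} Suppose that $p\nmid n$, and let $V\subset E(L)$ be any finite subspace generating a module $\Gamma$ of rank exactly $r\geq1$. If $\lambda_w(V)=0$, then $\lambda_w$ vanishes on $\Gamma$. Define
\[
\|x\|:=\max_{w:\ \lambda_w(V)>0}\bigl(\lambda_w(x)/\lambda_w(V)\bigr)^n
\]
on $\Gamma/\Gamma_\tor$. Then $\hh(x)^n\leq\|x\|\,\hh(V)^n$, so Lemma~\ref{Lem:Reduced} applies. Let $Q_1,\dots,Q_r\in\Gamma$ lift the basis that it provides. The space $\overline V$ lies in the unit ball and generates $\Gamma/\Gamma_\tor$. Hence $\|Q_j\|\leq1$ for all $j$, and
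\[
\dim\overline V\leq\sum_j(1-\log\|Q_j\|)\leq r+nr\log\hh(V)-n\sum_j\log\hh(Q_j).
\]
By Theorem~\ref{Thm:Product},
\begin{equation}\label{Eq:Count}
\dim\overline V\leq\log[L:K_L]+nr\bigl(\log\hh(V)+cr^3\log\Lambda\bigr).
\end{equation}

\emph{Step 2: general $n$, under the assumption $\hh(V)\leq\Lambda^{-c_4r^3}$.} We have $(t-\theta)^n=(t^{p^s}-\theta^{p^s})^{n_0}$. So \eqref{Eq:Recurrence} splits into $p^s$ independent recurrences, one for each residue of $l$ modulo $p^s$. After extracting $p^s$-th roots, each of them is the recurrence of $\Cm$. Thus the maps
\[
\phi_i(x):=\bigl(y_{i+jp^s}(x)^{1/p^s}\bigr)_{j\geq0}\qquad(0\leq i<p^s)
\]
define an isomorphism of groups $E(\ok)\to\Cm(\ok)^{p^s}$. It satisfies
\begin{equation}\label{Eq:Split}
\phi_i([a^{p^s}]x)=[a]_{n_0}\phi_i(x),\qquad\lambda_w(x)=p^s\max_iq^{-i/n}\lambda_w(\phi_i(x)).
\end{equation}

Let $L'=L^{1/p^s}$, so that $[L':L]=p^s$. Torsion points are separable over $k$, so $\Cm(L')_\tor$ generates $K_L$ by Lemma~\ref{Lem:Torsion}. By \eqref{Eq:Split}, $V_i:=\phi_i(V)$ is an $\Fq$-subspace of $\Cm(L')$ with $\hh(V_i)\leq q\hh(V)$, and it generates a module of rank at most $p^sr$.

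If this rank is zero, then $\overline{V_i}=0$. Otherwise we apply \eqref{Eq:Count} to $\Cm$, $L'$ and $V_i$. For $c_4$ large enough it gives $\dim\overline{V_i}\leq\log[L:K_L]-1$. In both cases $\dim\overline{V_i}\leq\lfloor\log[L:K_L]\rfloor$. By \eqref{Eq:Split}, $x$ is torsion if and only if all the $\phi_i(x)$ are. So $\overline V$ embeds in $\prod_i\overline{V_i}$, and $\dim\overline V\leq p^s\lfloor\log[L:K_L]\rfloor$.

\emph{Step 3: large rank.} Let $r_0=\lceil(\log qd)^{1/4}\rceil$. If $r\leq r_0$, then $r\leq2\varrho$ and Step~2 suffices. Otherwise $r_0\leq2\varrho$, so we may assume that $\hh(V)\leq q^{-r_0^3}\Lambda^{-c_4r_0^3}$. Suppose that $V$ contains $r_0$ points $Q_j$ which are independent over $\Fq[t]$. Let $V'$ be the $\Fq$-span of the points $[t^i]Q_j$ with $0\leq i\leq nr_0^3$. It generates a module of rank $r_0$, and
\[
\hh(V')\leq\Lambda^{-c_4r_0^3},\qquad\dim\overline{V'}>nr_0^4>p^s\log d.
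\]
This contradicts Step~2 for the rank $r_0$. So $V$ generates a module of rank less than $r_0$, and Step~2 for the rank $r_0$ applies to $V$ itself.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Apply Lemma~\ref{Lem:Reduced} to $G$ with $\|\mathbf m\|=q^{\deg_t(\mathbf m)}$, and let $\mathbf m_1,\dots,\mathbf m_{\ell-r}$ be the resulting basis. For a large integer $N$, put
\[
V_N:=\Bigl\{\sum_j[a_j]P_j\Bigm|\deg a_j<N\Bigr\}.
\]
The relations of degree less than $N$ form a space of dimension $\sum_i(N-\deg_t(\mathbf m_i))$. Therefore
\begin{equation}\label{Eq:VN}
\dim V_N=rN+\sum_i\deg_t(\mathbf m_i).
\end{equation}
If $r=0$, then $V_N\subset E(L)_\tor$ and we are done. Assume that $r\geq1$.

Let $\Gamma$ be the module generated by the $P_j$, and fix a basis of $\Gamma\otimes\Fq(t)$. Choose a set $I$ of $r$ indices for which the determinant of $(P_i)_{i\in I}$ in this basis has maximal degree. Write the image of $x\in\Gamma$ in $\Gamma\otimes\Fq(t)$ as $\sum_{i\in I}u_i(x)P_i$. By Cramer's rule $\deg u_i(P_j)\leq0$, so $\deg u_i\leq N-1$ on $V_N$. Clearing denominators and torsion, we deduce from Lemma~\ref{Lem:Height}(2) that
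\[
\hh(x)\leq\sum_{i\in I}|u_i(x)|^{1/n}\hh(P_i).
\]

Let $\varepsilon=\Lambda^{-c\varrho^3}$ be the bound in Theorem~\ref{Thm:Subspace}, and put
\[
b_i:=\Bigl\lfloor n\log\frac{\varepsilon}{r\hh(P_i)}\Bigr\rfloor,\qquad V:=\{x\in V_N\mid\deg u_i(x)\leq b_i\text{ for all }i\in I\}.
\]
Every point of $V$ has height at most $\varepsilon$. Expanding the $u_i$ in powers of $1/t$, we see that $V$ is defined in $V_N$ by $\sum_{i\in I}(N-1-b_i)$ linear conditions. By Theorem~\ref{Thm:Subspace} and \eqref{Eq:VN},
\[
\ft_n(d)\geq\dim V\geq\sum_i\deg_t(\mathbf m_i)+n\sum_{i\in I}\log\frac{\varepsilon}{r\hh(P_i)}.
\]
Finally, $\prod_{i\in I}\hh(P_i)\leq\prod_{j\leq r}\hh(P_j)$ and $nr\log(r/\varepsilon)\leq cr\varrho^3\log\Lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Lehmer}]
With $\varepsilon$ as above, let $V$ consist of the points $\sum[a_j]Q_j$ with $|a_j|^{1/n}\hh(Q_j)\leq\varepsilon/r$ for all $j$. Theorem~\ref{Thm:Subspace} gives
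\[
n\sum_j\log\frac{\varepsilon}{r\hh(Q_j)}\leq\dim\overline V\leq p^s\log[L:K_L],
\]
which is the stated inequality.

For the last assertion, fix a non-torsion point $Q\in\Cm(k)$ and choose $Q'$ with $[t^j]_{n_0}Q'=Q$. Let $x\in E(\ok)$ satisfy $\phi_0(x)=Q'$ and $\phi_i(x)=0$ for $i>0$. Then $[k(x):k]\leq q^j$, and \eqref{Eq:Split} gives $\hh(x)=p^sq^{-j/n_0}\hh(Q)$.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem~\ref{Thm:Optimal}]
(1) Take distinct primes $\wp_1,\dots,\wp_r$, and let $Q_j\in E(k)$ have coordinates $(\wp_j(\theta)^{-1},0,\dots,0)$. The local height of $Q_j$ at $\wp_i(\theta)$ is positive exactly when $i=j$, so these points are independent. Choose $L$ with $[L:k]\leq d$ and $\dim_{\Fq}E(L)_\tor=\ft_n(d)$, and let $\xi$ generate $E(L)_\tor$. For $N\geq1$, put
\[
P_j=[t^N]Q_j-Q_{j+1}\quad(j<r),\qquad P_r=[t^N]Q_r+\xi,\qquad P_{r+1}=Q_1.
\]
A vector $(a_1,\dots,a_{r+1})$ is a relation if and only if
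\[
a_{r+1}=-t^Na_1,\qquad a_j=t^Na_{j+1}\quad(j<r),\qquad[a_r]\xi=0.
\]
So the points generate a module of rank $r$, and a non-zero relation has $\deg a_{r+1}\geq rN+\ft_n(d)$. The heights are at most $2q^{N/n}\max_j\hh(Q_j)$. Take the largest $N$ for which this is at most $h$.

(2) By Lemma~\ref{Lem:Torsion} we may assume that $n=n_0$. Since $\psi(b)\leq|b|$, we have $\ft_n(d)\geq\lfloor\log d\rfloor$. We use two standard estimates for $\deg b\to\infty$: the polynomial $b$ has $O(\deg b/\log\deg b)$ distinct prime factors, and $\prod_{\wp\mid b}(1-|\wp|^{-1})\gg1/\log\deg b$. They show that $\deg b-\log\psi(b)$ is $O(\log\log\deg b)$ if $n=1$, and $O(\deg b/\log\deg b)$ in general. This gives the upper bounds.

Now let $n>1$. Choose an integer $j\asymp\log\log d$ such that $q^j\equiv1\bmod n$ and there are at least $\log d$ primes of degree $j$. Put $m=\lfloor(\log d)/j\rfloor$. Let $b$ be a polynomial of degree $\lfloor\log d+m\log n\rfloor$ which is divisible by $m$ of these primes. Then $\psi(b)\leq|b|n^{-m}\leq d$. Hence $\ft_n(d)-\log d\gg\log d/\log\log d$.
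\end{proof}

\begin{rem}\label{Rem:Lehmer}
Suppose that, for $r=1$, the last term in Theorem~\ref{Thm:Main} could be replaced by a constant $C$. Let $Q$ be a non-torsion point of degree $m$ over $k$. Applying that bound to $Q+\xi$ and $Q$, with $\xi$ as in the preceding proof, we would get
\[
\ft_n(d)\leq n\log\hh(Q)+\ft_n(dm)+C\qquad\text{for all }d\geq1.
\]
Average over $d=1,m,\dots,m^{j-1}$ and let $j\to\infty$. The result is $\hh(Q)\geq q^{-C/n}m^{-1/n_0}$. For $n=1$ this is the analogue of Lehmer's conjecture for the Carlitz module, proposed by Denis \cite{Den92b}, which we do not prove here.
\end{rem}

\end{document}
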